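\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hypotheses}[equation]{Hypotheses}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CMod}{CM}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Glue}{Glue}

\title[An elementary proof of the gluing theorem]{An elementary proof of the gluing theorem for Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Crisp's theorem that Hilbert modules over an arbitrary $C^*$-algebra can be glued along any locally finite closed cover of the primitive ideal space, in the sense that restriction is a unitary equivalence onto a $C^*$-category of gluing data. Both halves of the equivalence follow from a single extension lemma of Chinese-remainder type. The proof uses only basic facts about closed ideals and quotient Hilbert modules, and needs no tensor products or operator spaces.
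\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{Crisp-gluing} Crisp proved that a Hilbert module over a $C^*$-algebra $A$ can be specified piece by piece over the primitive ideal space. Given a locally finite closed cover $(F_i)_{i\in I}$ of $\Prim A$, one prescribes a Hilbert module $Z_i$ over each quotient $A|_{F_i}$, together with unitary identifications over the overlaps that satisfy a cocycle identity. The theorem says that the category of these gluing data is unitarily equivalent to the category of Hilbert $A$-modules. It extends to all $C^*$-algebras a construction that Raeburn \cite{Raeburn} used to study the Picard group of a continuous-trace algebra.

Crisp's proof, which as far as we know is the only one available in this generality, draws on the descent theory of \cite{Crisp-descent}. It uses the exactness of the Haagerup tensor product \cite{An-Pop}, an embedding into an amalgamated free product of linking algebras, a weak expectation obtained from a theorem of Kirchberg \cite{Kirchberg}, and operator-space duality. A related descent theorem for commutative algebras \cite{Crisp-base} also rests on the Haagerup tensor product. Our aim is to prove the gluing theorem, with no additional hypotheses, without any of these tools.

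The argument runs as follows. The glued module consists of the families $(z_i)_{i\in I}$ that match on overlaps and tend to zero in norm. The two natural maps which should implement the equivalence are easily seen to be isometric, so it is enough to prove that they have dense range. We may therefore multiply by elements of a dense ideal of $A$, and local finiteness provides a dense ideal each of whose elements vanishes on all but finitely many $F_i$. After such a multiplication only finitely many indices matter, and a short induction extends any partially defined matching family to the whole of $I$. Extending from a single index shows that one of the two maps has dense range. For the other, we add $\Prim A$ itself to the cover and extend to the new index.

The induction is adapted from earlier work on finite covers. It is essentially the proof of the Chinese remainder theorem for a distributive lattice of ideals \cite[pp.~279--280]{ZS}. Calow and Matthes \cite[Proposition 9]{CM} combined that argument with a cocycle condition to show that an algebra glued from finitely many unital $C^*$-algebras maps onto each of its pieces. Hajac and Zieli\'nski \cite[Theorem 1]{HZ} showed that the cocycle condition is equivalent to the extendability of partial families. Our dense ideal plays the familiar role of the compactly supported functions, as Pedersen's ideal does \cite[Section 5.6]{Pedersen}. The gluing functor, the two natural maps, and the routine checks of their formal properties come from \cite{Crisp-gluing}. What we add is the observation that the finite argument, carried over to modules and followed by a cut-off, supplies both of the surjectivity statements on which the theorem depends. None of the results of these papers is assumed in our proof.

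Section \ref{sec:basic} contains the definitions and the statement of the theorem. Section \ref{sec:lemmas} proves the density of the ideal and the extension lemma. In Section \ref{sec:gluing} we deduce the theorem and compare the two proofs.

\section{Restricting Hilbert modules}\label{sec:basic}

\begin{hypotheses}\label{hyp}
We fix a $C^*$-algebra $A$ and a family $\mathfrak F=(F_i)_{i\in I}$ of closed subsets of $\Prim A$ whose union is $\Prim A$. We assume that $\mathfrak F$ is \emph{locally finite}: every point has an open neighbourhood that meets $F_i$ for only finitely many $i$. We put $F_{ij}\coloneqq F_i\cap F_j$ and $F_{ijk}\coloneqq F_i\cap F_j\cap F_k$.
\end{hypotheses}

Hilbert modules are right modules; see \cite{Lance} or \cite{RW} for their elementary theory. We use the following two textbook facts, which are needed already to formulate the theorem.

First, for a closed set $E\subseteq\Prim A$ let $J_E\coloneqq\bigcap_{P\in E}P$, with $J_\emptyset=A$. Then $E\mapsto J_E$ is an inclusion-reversing bijection from the closed subsets of $\Prim A$ to the closed two-sided ideals of $A$, with inverse $J\mapsto\{P : P\supseteq J\}$ \cite[Appendix A]{RW}. Since the sum of two closed ideals is closed, it follows that
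\begin{equation}\label{eq:lattice}
J_{E\cup E'}=J_E\cap J_{E'}\qquad\text{and}\qquad J_{E\cap E'}=J_E+J_{E'}.
\end{equation}

Second, if $Y$ is a Hilbert module over a $C^*$-algebra $C$ and $J$ is a closed ideal of $C$, then the set of products $YJ\coloneqq\{yc : y\in Y,\ c\in J\}$ is a closed submodule, and $Y/YJ$ is a Hilbert $C/J$-module under the inner product $\ip{y+YJ}{y'+YJ}=\ip{y}{y'}+J$ \cite[Propositions 2.33 and 3.25]{RW}. In particular $Y/YJ$ is complete in the norm given by this inner product.

\begin{definition}\label{def:restriction}
For a closed set $F\subseteq \Prim A$ we write $A|_F\coloneqq A/J_F$, and we view modules over $A|_F$ also as modules over $A$. If $Y$ is a Hilbert $A|_F$-module and $E\subseteq F$ is closed, the \emph{restriction} of $Y$ to $E$ is the Hilbert $A|_E$-module $Y|_E\coloneqq Y/YJ_E$, and $y|_E$ is the class of $y\in Y$. Thus
\begin{equation}\label{eq:vanishing}
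y\in YJ_E\iff y|_E=0\iff \ip{y}{y}|_E=0.
\end{equation}
An adjointable map $\alpha$ restricts to the adjointable map $\alpha|_E:y|_E\mapsto(\alpha y)|_E$. For closed $E'\subseteq E$ we identify $(Y|_E)|_{E'}$ with $Y|_{E'}$ in the canonical way.
\end{definition}

Let $\CMod(A)$ be the $C^*$-category, in the sense of \cite{GLR}, of Hilbert $A$-modules and adjointable maps.

\begin{definition}\label{def:Glue}
A \emph{gluing datum} $(Z,\zeta)$ consists of Hilbert $A|_{F_i}$-modules $Z_i$ and unitaries $\zeta_{ij}:Z_j|_{F_{ij}}\to Z_i|_{F_{ij}}$, for $i,j\in I$, such that
\begin{equation}\label{eq:cocycle}
\zeta_{ij}|_{F_{ijk}}\circ\zeta_{jk}|_{F_{ijk}}=\zeta_{ik}|_{F_{ijk}}\qquad(i,j,k\in I).
\end{equation}
A \emph{morphism} $\alpha:(Z,\zeta)\to(W,\omega)$ is a uniformly bounded family of adjointable maps $\alpha_i:Z_i\to W_i$ such that
\begin{equation}\label{eq:morphism}
\alpha_i|_{F_{ij}}\circ\zeta_{ij}=\omega_{ij}\circ\alpha_j|_{F_{ij}}\qquad(i,j\in I).
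\end{equation}
With coordinatewise operations and the supremum norm on morphisms, gluing data form a $C^*$-category $\Glue(A,\mathfrak F)$.
\end{definition}

\begin{remark}\label{rem:inverse}
Setting $i=j=k$ in \eqref{eq:cocycle} gives $\zeta_{ii}=\id$, and then setting $k=i$ gives $\zeta_{ji}=\zeta_{ij}^{-1}$.
\end{remark}

\begin{definition}
The $*$-functor $\cP:\CMod(A)\to\Glue(A,\mathfrak F)$ sends a module $X$ to the family $(X|_{F_i})_{i\in I}$, with the identity maps of the modules $X|_{F_{ij}}$ as gluing unitaries. It sends an adjointable map $\alpha$ to $(\alpha|_{F_i})_{i\in I}$.
\end{definition}

\begin{theorem}[{Crisp \cite[Theorem 2.8]{Crisp-gluing}}]\label{thm:main}
Under Hypotheses \ref{hyp}, $\cP$ is a unitary equivalence of $C^*$-categories: there exist a $*$-functor $\cG:\Glue(A,\mathfrak F)\to\CMod(A)$ and unitary natural isomorphisms $\Phi:\id\to\cG\cP$ and $\varepsilon:\cP\cG\to\id$.
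\end{theorem}

\section{Two preliminary lemmas}\label{sec:lemmas}

\subsection{A dense ideal}

We write $\bigoplus_{i\in I}Z_i$ for the $C_0$-direct sum of Banach spaces $Z_i$. It consists of the families $(z_i)_{i\in I}$ such that $\{i:\|z_i\|\geq r\}$ is finite for each $r>0$, and it carries the supremum norm.

\begin{lemma}\label{lem:dense}
The two-sided ideal
\[
A_0\coloneqq\{a\in A : a|_{F_i}=0\text{ for all but finitely many }i\}
\]
is dense in $A$. Consequently $z\in\overline{zA_0}$ whenever $z$ belongs to a Hilbert $A$-module, or to a $C_0$-direct sum of Hilbert $A|_{F_i}$-modules.
\end{lemma}

\begin{proof}
Let $P\in\Prim A$, and let $E$ be the complement of an open neighbourhood of $P$ that meets $F_i$ for only finitely many $i$. Then $E$ contains all of the remaining $F_i$, so $J_E\subseteq A_0$. Since $P\notin E$ we have $J_E\not\subseteq P$. Thus no primitive ideal contains the closed ideal $\overline{A_0}$, and so $\overline{A_0}=A$.

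If $(u_\lambda)$ is an approximate unit for $A$ then $zu_\lambda\to z$. (In a direct sum this holds in each coordinate, and $\|z_iu_\lambda-z_i\|\leq2\|z_i\|$ is small outside a finite set.) Hence $z\in\overline{zA}=\overline{zA_0}$.
\end{proof}

\subsection{Extending compatible families}

\begin{definition}
Let $(Z,\zeta)$ be a gluing datum. We say that $y\in Z_i$ \emph{matches} $z\in Z_j$ if $y|_{F_{ij}}=\zeta_{ij}(z|_{F_{ij}})$. For $S\subseteq I$, a family $(z_i)_{i\in S}$ with $z_i\in Z_i$ is \emph{compatible} if every two of its terms match.
\end{definition}

Matching is reflexive and symmetric by Remark \ref{rem:inverse}, and it is preserved when both elements are multiplied by the same $a\in A$.

\begin{lemma}\label{lem:extension}
Let $(Z,\zeta)$ be a gluing datum, let $(z_i)_{i\in S}$ be a compatible family indexed by any subset $S\subseteq I$, and let $a\in A_0$. Then $(z_ia)_{i\in S}$ extends to a compatible family $(g_i)_{i\in I}$ with only finitely many nonzero terms.
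\end{lemma}

\begin{proof}
We first claim that if $(w_l)_{l\in R}$ is a \emph{finite} compatible family and $k\in I\setminus R$, then some element of $Z_k$ matches every $w_l$.

We use induction on $|R|$, the case $R=\emptyset$ being trivial. Pick $j\in R$ and put $R'=R\setminus\{j\}$. By induction some $y\in Z_k$ matches $w_l$ for all $l\in R'$. Lifting $\zeta_{kj}(w_j|_{F_{kj}})$ gives an element $y'\in Z_k$ that matches $w_j$. For $l\in R'$, with all elements and maps restricted to $F_{kjl}$, the identity \eqref{eq:cocycle} gives
\[
y'=\zeta_{kj}w_j=\zeta_{kj}\zeta_{jl}w_l=\zeta_{kl}w_l=y.
\]
So $\ip{y-y'}{y-y'}$ restricts to zero on each of these sets $F_{kjl}$, and hence on their union. That union is $E\cap F_{kj}$, where $E=\bigcup_{l\in R'}F_{kl}$. By \eqref{eq:vanishing} and \eqref{eq:lattice} we can write
\[
y-y'=v(b+c)\qquad\text{with }v\in Z_k,\ b\in J_E,\ c\in J_{F_{kj}}.
\]
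The element $y-vb=y'+vc$ has the same restriction to $E$ as $y$, and the same restriction to $F_{kj}$ as $y'$. It therefore matches $w_l$ for every $l\in R$, which proves the claim.

Now let $N$ be the finite set $\{i\in I: a|_{F_i}\neq0\}$. Using the claim once for each index in $N\setminus S$, extend $(z_i)_{i\in S\cap N}$ to a compatible family $(w_i)_{i\in N}$. Put $g_i=w_ia$ for $i\in N$, and $g_i=0$ for $i\notin N$. If $i,j\in N$ then $g_i$ matches $g_j$, because $w_i$ matches $w_j$. If either index lies outside $N$ then $a|_{F_{ij}}=0$, so $g_i$ and $g_j$ both restrict to zero on $F_{ij}$, and again they match. Finally, $g_i=z_ia$ for all $i\in S$, both sides being zero when $i\notin N$.
\end{proof}

\section{Assembling Hilbert modules}\label{sec:gluing}

\subsection{Assembling elements}

For a gluing datum $(Z,\zeta)$ we set
\[
\cG(Z,\zeta)\coloneqq\Bigl\{g=(g_i)_{i\in I}\in\bigoplus_{i\in I}Z_i \ :\ g\text{ is compatible}\Bigr\}.
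\]
The matching conditions are continuous and $A$-linear, so this is a closed $A$-submodule of the direct sum.

\begin{lemma}\label{lem:elements}
For every Hilbert $A$-module $X$, the formula $\Phi^X(x)\coloneqq(x|_{F_i})_{i\in I}$ defines an isometric $A$-linear bijection $\Phi^X:X\to\cG\cP X$.
\end{lemma}

\begin{proof}
Since the $F_i$ cover $\Prim A$, the $*$-homomorphism $a\mapsto(a|_{F_i})_{i\in I}$ is injective, and so $\|a\|=\sup_i\|a|_{F_i}\|$ for all $a\in A$. Taking $a=\ip{x}{x}$ gives $\|x\|=\sup_i\|x|_{F_i}\|$. Thus $\Phi^X$ is an $A$-linear isometry into the bounded compatible families. It maps $XA_0$ into the $C_0$-direct sum, so by Lemma \ref{lem:dense} it maps $X$ onto a closed subspace of $\cG\cP X$.

Let $g\in\cG\cP X$ and $a\in A_0$. Add to the cover one more set, $F_\star=\Prim A$. The new cover is still locally finite and has the same ideal $A_0$. Apply Lemma \ref{lem:extension}, with $S=I$, to the gluing datum that $X$ defines over the new cover. The term with index $\star$ is an element $x\in X$ that matches every $g_ia$, which means that $\Phi^X(x)=ga$. So the range of $\Phi^X$ contains $\overline{gA_0}$, and hence contains $g$.
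\end{proof}

\subsection{The functor $\cG$}

\begin{lemma}\label{lem:inner}
For $g,h\in\cG(Z,\zeta)$ there is a unique element $\ip{g}{h}\in A$ with
\begin{equation}\label{eq:inner}
\ip{g}{h}|_{F_i}=\ip{g_i}{h_i}\qquad(i\in I).
\end{equation}
This inner product makes $\cG(Z,\zeta)$ a Hilbert $A$-module.
\end{lemma}

\begin{proof}
We have $\|\ip{g_i}{h_i}\|\leq\|g_i\|\,\|h_i\|$, and since $\zeta_{ij}$ is unitary,
\[
\ip{g_i}{h_i}|_{F_{ij}}=\bigl\langle\zeta_{ij}(g_j|_{F_{ij}}),\zeta_{ij}(h_j|_{F_{ij}})\bigr\rangle=\ip{g_j}{h_j}|_{F_{ij}}.
\]
So $(\ip{g_i}{h_i})_{i\in I}$ belongs to $\cG\cP A$, and Lemma \ref{lem:elements} with $X=A$ gives existence and uniqueness. The injective $*$-homomorphism $\Phi^A$ detects equality and positivity, so the inner-product axioms follow from those in the modules $Z_i$. Lastly $\|\ip{g}{g}\|^{1/2}=\sup_i\|g_i\|$, and $\cG(Z,\zeta)$ is complete in this norm.
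\end{proof}

For a morphism $\alpha:(Z,\zeta)\to(W,\omega)$ and $g\in\cG(Z,\zeta)$ we put $(\cG\alpha)(g)\coloneqq(\alpha_ig_i)_{i\in I}$. This family is compatible by \eqref{eq:morphism}, and it lies in $\bigoplus_iW_i$ because the $\alpha_i$ are uniformly bounded. By \eqref{eq:inner}, the map $\cG\alpha:\cG(Z,\zeta)\to\cG(W,\omega)$ is adjointable with adjoint $\cG(\alpha^*)$. Linear combinations, composites and identities are preserved coordinatewise, so $\cG$ is a $*$-functor $\Glue(A,\mathfrak F)\to\CMod(A)$.

\subsection{The isomorphism $\id\cong\cG\cP$}

The map $\Phi^X:X\to\cG\cP X$ is bijective by Lemma \ref{lem:elements} and preserves inner products by \eqref{eq:inner}, so it is unitary. If $\alpha:X\to Y$ is adjointable then $\Phi^Y\circ\alpha$ and $\cG\cP\alpha\circ\Phi^X$ both send $x$ to $((\alpha x)|_{F_i})_{i\in I}$. Hence $\Phi$ is a unitary natural isomorphism.

\subsection{The isomorphism $\cP\cG\cong\id$}

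Let $(Z,\zeta)$ be a gluing datum and write $G=\cG(Z,\zeta)$. For each $k\in I$ the coordinate map $G\to Z_k$ annihilates $GJ_{F_k}$, and so it induces an $A|_{F_k}$-linear map
\[
\varepsilon_k:G|_{F_k}\to Z_k,\qquad g|_{F_k}\mapsto g_k.
\]
This map preserves inner products by \eqref{eq:inner}. Since $G|_{F_k}$ is complete, its range is closed. Given $z\in Z_k$ and $a\in A_0$, Lemma \ref{lem:extension} with $S=\{k\}$ provides $g\in G$ with $g_k=za$. So the range contains $\overline{zA_0}$, and hence contains $z$ by Lemma \ref{lem:dense}. Thus $\varepsilon_k$ is unitary.

The gluing unitaries of $\cP G$ are identity maps. Condition \eqref{eq:morphism} for the family $\varepsilon=(\varepsilon_k)_{k\in I}$, evaluated at $g|_{F_{ij}}$, therefore reads $g_i|_{F_{ij}}=\zeta_{ij}(g_j|_{F_{ij}})$, and this holds for all $g\in G$ by definition. So $\varepsilon:\cP\cG(Z,\zeta)\to(Z,\zeta)$ is a unitary in $\Glue(A,\mathfrak F)$. It is natural because, for any morphism $\alpha:(Z,\zeta)\to(W,\omega)$, the $k$th components of $\alpha\circ\varepsilon$ and $\varepsilon\circ\cP\cG\alpha$ both send $g|_{F_k}$ to $\alpha_kg_k$. This completes the proof of Theorem \ref{thm:main}.\qed

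\subsection{Comparison with the proof by descent}

The operator-space methods in \cite{Crisp-gluing} serve to prove that $\Phi$ and $\varepsilon$ are surjective. For $\Phi$ this is done through the exactness of the Haagerup tensor product \cite[Lemmas 3.8, 3.10, 4.3 and 4.4]{Crisp-gluing}. For $\varepsilon$ it requires in addition the construction of a coaction, the verification of its algebraic identities, and a duality argument with a weak expectation \cite[Lemmas 3.2, 3.12, 4.11 and 4.13]{Crisp-gluing}. In the proof above, all of this is replaced by Lemmas \ref{lem:dense} and \ref{lem:extension}.

Our $\cG$, $\Phi$ and $\varepsilon_k$ coincide with those of \cite{Crisp-gluing}. The applications to Morita equivalences and Picard groups in \cite[Section 5]{Crisp-gluing} use the theorem in just this explicit form, so they too can be obtained without operator spaces. The identification of gluing data with comodules in \cite[Section 4.7]{Crisp-gluing} is a separate result, whose statement involves the Haagerup tensor product, and we have not reproved it.

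\end{document}
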